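\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exam}[thm]{Example}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\ep}{\epsilon}
\newcommand{\pa}{\partial}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\ka}{\kappa}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\hA}{\hat{\mathcal{A}}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\fd}{\mathfrak{d}}
\DeclareMathOperator{\res}{Res}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\str}{Str}

\begin{document}
\title[The extended bigraded Toda hierarchy by interpolation]{The extended bigraded Toda hierarchy\\ by interpolation of powers}
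\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Carlet's theorem that the extended bigraded Toda hierarchy is a tau-symmetric bi-Hamiltonian hierarchy, for all $N,M\geq1$ and with the logarithmic flows included. The roots and logarithms of the Lax operator $L$ come from one Newton series, which interpolates $1,L,L^2,\dots$, and they inherit their properties from these integer powers. The zero curvature equations are proved for all flows at once. Their residue is the tau symmetry, which in turn implies that the Hamiltonians are in involution. We also prove the Jacobi identity directly and recover the Frobenius manifold of the dispersionless limit.
\end{abstract}
\maketitle

\section{Introduction}

The Toda lattice hierarchy is a sequence of commuting Lax equations for a tridiagonal difference operator. With a continuous space variable it acquires a second sequence of flows, which Carlet, Dubrovin and Zhang \cite{CDZ} described by means of a logarithm of the Lax operator. Carlet \cite{Ca} extended their construction to the operators
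\begin{equation}\label{L}
L=\La^N+u_{N-1}\La^{N-1}+\dots+u_{-M}\La^{-M},\qquad N,M\geq1,
\end{equation}
where $\La$ is the shift of $x$ by $\ep$. The result is the \emph{extended bigraded Toda hierarchy}, which has since been related to the Gromov--Witten theory of orbifold projective lines \cite{MT,CvdL}.

The main theorem of \cite{Ca} has three parts. First, the coefficients of the roots and logarithms of $L$ are uniquely determined $\ep$-series of differential polynomials. Second, the flows they generate commute and are bi-Hamiltonian, with explicit Hamiltonians in involution. Third, the Hamiltonian densities are tau-symmetric, and every solution has a tau function. We prove all three, as Theorems \ref{thmroots}, \ref{thmham} and \ref{thmtau}.

The proof in \cite{Ca} treats each kind of operator separately. The roots and logarithms require four recursions, a gauge transformation and a discussion of integration constants. The evolution of the logarithms needs a further induction, and their variation is found by exponentiating differential-difference operators. The zero curvature equations and the tau symmetry are each verified case by case. The Poisson brackets come from the $R$-matrix theorems of \cite{OR,LP}, followed by a Dirac reduction. Later constructions of the tau function go through wave operators and bilinear identities \cite{LHWC,CvdL} or, for the non-logarithmic flows, through matrix resolvents \cite{AHY}. Both \cite{LHWC} and \cite{AHY} take the compatibility of the flows from \cite{Ca}.

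Our proof rests on two remarks. The first is that $L^n$, divided by its leading term, is a polynomial in $n$ at each order in $\ep$ and $\La$. Substituting a complex number $s$ for $n$ defines $L^s$. The roots are values of this family and the logarithm is its derivative at $s=0$. Every identity that we need then has to be checked only for $L^n$, where it is the Leibniz rule. The second remark is that only one identity involving two flows needs a proof, namely the zero curvature equation. The tau symmetry is its coefficient of $\La^0$, and involutivity follows from the tau symmetry.

Several of the ingredients are known. Complex powers of pseudodifferential symbols were studied by Khesin and Zakharevich \cite{KZ}. The closest precedent is due to Getzler \cite{Ge}, who defined complex powers of a monic Toda Lax operator by dressing, related them to the logarithm, and used their polynomial dependence on $s$ to extend an equation from integer exponents. Here interpolation is the definition, it covers the non-monic end of $L$ too, and it also yields the variational formulas. Our proof of the zero curvature equations adapts the splitting argument familiar from the two-dimensional Toda hierarchy \cite{UT}; compare \cite{Ta,LHWC}. The description of the quadratic bracket by pairs of operators is that of Semenov-Tian-Shansky \cite{STS} and of Pirozerski and Semenov-Tian-Shansky \cite{PS}, and our verification of the Jacobi identity is the usual computation for a double, written out in full. The dispersionless metrics are evaluated at critical points in the standard way, as in \cite{LQW}. Sections 2--5 use none of these works as input.

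Section 2 constructs the powers and logarithms, and Section 3 the commuting flows. Section 4 deals with the Poisson pencil and the Hamiltonians, and Section 5 with the tau function. In Section 6 we recover the last result of \cite{Ca}, the identification of the Frobenius manifold. There, as in \cite{Ca}, we quote the description of that manifold by Dubrovin and Zhang \cite{DZ}.

\section{Complex powers and logarithms}

After fixing the notation we construct $L^s$, and read off from it the roots and logarithms together with their properties.

Let $\cA$ be the algebra of differential polynomials in $u_{N-1},\dots,u_{-M+1}$, $u_{-M}^{\pm1/M}$ and $\log u_{-M}$, with derivation $\pa=d/dx$, and let $\hA=\cA[[\ep]]$. We write $D$ for $\ep\pa$ acting on functions, so that $\La^cf=(e^{cD}f)\La^c$. Inside an operator, $\ep\pa$ is a symbol which commutes with $\La$ and satisfies $[\ep\pa,f]=Df$. For $k\neq0$ the series $e^{kD}-1$ is $D$ times an invertible series. On $\hA$ it therefore has kernel $\C[[\ep]]$ and image $D\hA$.

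A \emph{difference operator} is a series $X=\sum_{k\in\Z}X_k\La^k$ with $X_k\in\hA$. It is \emph{finite} if only finitely many $k$ occur. Its truncations are written $X_{\geq0}$, $X_{<0}$ and so on, and
\[
\res X=X_0,\qquad \tr X=\int X_0\,dx\in\hA/\pa\hA .
\]
The product $XY$ is defined if one factor is finite, or if both lie in the same one of the algebras
\[
\cR_+=\hA((\La^{-1})),\qquad \cR_-=\hA((\La)).
\]
In these cases $[X,Y]$ is divisible by $\ep$. Moreover $\res[X,Y]\in D\hA$, because $[f\La^k,g\La^{-k}]=(e^{kD}-1)(g\,e^{-kD}f)$. In particular $\tr XY=\tr YX$. A \emph{variation} is a derivation $\de=\sum_{k,j}\pa^j(\de u_k)\,\pa/\pa u_k^{(j)}$ with $\de u_k\in\hA$. It acts on operators through their coefficients.

We treat the two ends of $L$ together. Fix a sign, write $\cR=\cR_\pm$, and put
\[
(\ka,v,y)=(N,1,\La^{-1})\ \text{ for }+,\qquad
(\ka,v,y)=(-M,u_{-M},\La)\ \text{ for }-.
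\]
The leading term of $L$ in $\cR$ is $K=v\La^\ka$, and $LK^{-1}=1+O(y)$. After adjoining complex powers of $v$ and $\La$, define
\[
K^s=\exp\big([s]\log v\big)\,\La^{\ka s},\qquad
[s]=\frac{e^{\ka sD}-1}{e^{\ka D}-1}\in s+D\,\C[s][[D]].
\]
The exponential is $v^s$ times a power series in $\ep$, so $K^r\in\cR$ whenever $\ka r\in\Z$. From $[s+t]=[s]+e^{\ka sD}[t]$ we get $K^sK^t=K^{s+t}$. We also have
\begin{equation}\label{K}
\begin{aligned}
K^s\,f\La^k\,K^{-s}&=(e^{\ka sD}f)\,\exp\big((1-e^{kD})[s]\log v\big)\,\La^k,\\
(\de K^s)K^{-s}&=[s]\,\de\log v .
\end{aligned}
\end{equation}

An element of $\cA[s][[\ep]]((y))$ will be called a \emph{polynomial family}, and similarly with two parameters. \emph{A polynomial family is determined by its values at $s=0,1,2,\dots$, and so is its trace.} By \eqref{K}, conjugation by $K^{\pm s}$ preserves polynomial families, and $(\de K^s)K^{-s}$ is such a family. For a polynomial family $X(s)$ we set
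\begin{equation}\label{der}
\frac{d}{ds}\Big|_{0}X(s)K^s=X'(0)+X(0)\log K,\qquad
\log K=\ka\ep\pa+\frac{\ka D}{e^{\ka D}-1}\log v .
\end{equation}
The right sides of \eqref{K} have derivatives $[\log K,f\La^k]$ and $\de\log K$ at $s=0$. Hence the operation \eqref{der} commutes with variations, and with left and right multiplication by elements of $\cR$.

\begin{lemma}\label{interp}
There is a unique polynomial family $U(s)$ such that $U(n)=L^nK^{-n}$ for all integers $n\geq0$. It has the form $1+O(y)$.
\end{lemma}

\begin{proof}
On $\hA[[y]]$ consider the linear map $TX=LXK^{-1}=(LK^{-1})(KXK^{-1})$. The first factor is $1+O(y)$, and by \eqref{K} conjugation by $K$ changes each term only by terms of higher order in $\ep$. So $T-1$ raises the total order in $\ep$ and $y$. Consequently
\[
U(s)=\sum_{k\geq0}\binom sk\,(T-1)^k(1)
\]
is a polynomial family, and $U(n)=T^n(1)=L^nK^{-n}=1+O(y)$.
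\end{proof}

\begin{defi}
We put
\[
L^s=U(s)K^s,\qquad \ell=\frac{d}{ds}\Big|_0L^s=\log K+U'(0).
\]
When the sign matters we write $L^s_\pm$ and $\ell_\pm$.
\end{defi}

\begin{prop}\label{calc}
Let $\de$ be a variation, $A\in\cR$ and $\ka r\in\Z$.
\begin{enumerate}
\item[(i)] $L^sL^t=L^{s+t}$.
\item[(ii)] If $\ep\de L=[A,L]$, then $\ep\de L^s=[A,L^s]$ and $\ep\de\ell=[A,\ell]$.
\item[(iii)] $\de\tr L^r=r\tr(L^{r-1}\de L)$ and $\tr(L^r\de\ell)=\tr(L^{r-1}\de L)$.
\end{enumerate}
\end{prop}

\begin{proof}
The families $(L^sL^t-L^{s+t})K^{-s-t}$ and $(\ep\de L^s-[A,L^s])K^{-s}$ are polynomial and vanish at non-negative integers, so they vanish. Together with \eqref{der} this gives (i) and (ii).

The polynomial family $V(s)=(\de L^s)K^{-s}$ has $V(0)=0$ and $V'(0)=\de\ell$. Hence $L^{r-s}\de L^s=L^rU(-s)K^{-s}V(s)K^s$ is a polynomial family, equal to $sL^r\de\ell+O(s^2)$. The identity
\[
\tr(L^{r-s}\de L^s)=s\tr(L^{r-1}\de L)
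\]
holds for $s=0,1,2,\dots$ by the Leibniz rule and the cyclicity of the trace, and therefore for all $s$. Its value at $s=r$ and its derivative at $s=0$ are the two formulas in (iii).
\end{proof}

In \cite{Ca} the logarithms are defined through dressing operators $P=1+O(\La^{-1})$ and $Q=q_0+O(\La)$ with $L=P\La^NP^{-1}=Q\La^{-M}Q^{-1}$. Their coefficients involve antiderivatives, taken in some differential algebra $\cF\supset\cA$. Each of the two can be written as $Se^\psi$, where $S\in1+y\,\cF((\ep))[[y]]$ and $(1-e^{\ka D})\psi=\log v$, with $\psi=0$ for $P$. We need them only to compare the two definitions.

\begin{thm}\label{thmroots}
The operators just constructed have the form
\begin{align*}
L_+^{1/N}&=\La+\sum_{k\leq0}a_k\La^k,&
\ell_+&=N\ep\pa+2N\sum_{k<0}w_k\La^k,\\
L_-^{1/M}&=\sum_{k\geq-1}b_k\La^k,&
\ell_-&=-M\ep\pa+2M\sum_{k\geq0}w_k\La^k,
\end{align*}
with $a_k,b_k,w_k\in\hA$ and $b_{-1}=u_{-M}^{1/M}+O(\ep)$. There are no other $N$-th and $M$-th roots of $L$ of these forms. For every choice of dressing operators,
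\[
L_+^{1/N}=P\La P^{-1},\quad L_-^{1/M}=Q\La^{-1}Q^{-1},\quad
\ell_+=PN\ep\pa P^{-1},\quad \ell_-=-QM\ep\pa Q^{-1}.
\]
\end{thm}

\begin{proof}
The expansions follow from Lemma \ref{interp}, and $L^{1/m}$, where $m=|\ka|$, is a root by Proposition \ref{calc}(i). Suppose that $R\neq\tilde R$ are two roots of the stated form. Let $\ep^ig\,y^j$ be the nonzero term of $R-\tilde R$ with least $j$, and then least $i$. The coefficient of $\ep^iy^{j-m+1}$ in $R^m-\tilde R^m=\sum_kR^k(R-\tilde R)\tilde R^{m-1-k}$ is $mv^{1-1/m}g\neq0$, a contradiction.

Conjugation by $e^\psi$ sends $\La^{\ka s}$ to $K^s$ and $\ka\ep\pa$ to $\log K$. Thus $L=SKS^{-1}$. The family $SK^sS^{-1}K^{-s}$ is polynomial in $s$ at each order in $\ep$ and $y$, and equals $L^nK^{-n}$ at $s=n$. It is therefore $U(s)$, that is, $SK^sS^{-1}=L^s$. Now put $s=1/m$, or differentiate at $s=0$.
\end{proof}

Following \cite{Ca}, we write
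\[
\log L=\frac{\ell_+}{2N}+\frac{\ell_-}{2M}=\sum_{k\in\Z}w_k\La^k .
\]
Give $u_k$ the degree $1-k/N$ and $\La$ the degree $1/N$, and let $\ep$, $\pa$ and $\log u_{-M}$ have degree $0$. Then $L$ and $K$ have degree $1$, so $U(s)$ has degree $0$. Hence $L^r_\pm$ has degree $r$ and $\ell_\pm$ has degree $0$.

\begin{exam}
For the sign $+$, the coefficient of $\La^{-1}$ in $L^n\La^{-Nn}$ is $[n]u_{N-1}$. Its interpolation is $[s]u_{N-1}$, and we find
\[
a_0=\frac{e^D-1}{e^{ND}-1}\,u_{N-1},\qquad
w_{-1}=\frac12\,\frac{D}{e^{ND}-1}\,u_{N-1}.
\]
\end{exam}

\section{Lax equations}

We now introduce the flows and show that they commute.

For $-M\leq\alpha\leq N-1$ let $\mu_\alpha=-\alpha/N$ if $\alpha\geq0$, and $\mu_\alpha=\alpha/M$ if $\alpha\leq0$. For $p\geq-1$ put
\[
\Phi^\pm_p(s)=\frac{\Gamma(1+s)}{\Gamma(p+1+s)}\,L_\pm^{p+s},\qquad
B_{\alpha,p}=
\begin{cases}
\Phi_p^+(1+\mu_\alpha),&0\leq\alpha<N,\\
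\Phi_p^-(1+\mu_\alpha),&-M<\alpha\leq0,\\
\frac{d}{ds}\big|_0\big(\frac1N\Phi_p^++\frac1M\Phi_p^-\big),&\alpha=-M.
\end{cases}
\]
Both lines for $\alpha=0$ give $L^{p+1}/(p+1)!$. With $c_p=\sum_{k=1}^p1/k$, the last line reads
\[
B_{-M,p}=\frac2{p!}L^p\Big(\log L-\frac12\Big(\frac1N+\frac1M\Big)c_p\Big)\quad(p\geq0),\qquad
B_{-M,-1}=\frac{L_+^{-1}}N+\frac{L_-^{-1}}M .
\]
For $p\geq0$ these are the operators of \cite{Ca}. The identity $L\Phi^\pm_p=(p+1+s)\Phi^\pm_{p+1}$ and its derivative at $s=0$ give
\begin{equation}\label{rec}
LB_{\alpha,p}=(p+2+\mu_\alpha)B_{\alpha,p+1}+\rho_\alpha B_{0,p},
\end{equation}
where $\rho_{-M}=\frac1N+\frac1M$ and $\rho_\alpha=0$ otherwise.

Let $\cC_\pm\subset\cR_\pm[\ep\pa]$ be the $\C$-algebra generated by $\ell_\pm$ and the powers $L^r_\pm$ with $\ka r\in\Z$. It is commutative, by Proposition \ref{calc}(i) and by (ii) with $\de=0$, $A=L^r$. From now on $a,b,c$ stand for pairs $(\alpha,p)$ with $p\geq0$. Each $B_a$ is a difference operator of the form
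\begin{equation}\label{split}
B_a=F_a^++F_a^-,\qquad F_a^\pm\in\cC_\pm ,
\end{equation}
and in particular it commutes with $L$. Put
\[
A_a^+=-(B_a)_{<0}\in\cR_+,\qquad A_a^-=(B_a)_{\geq0}\in\cR_- .
\]

\begin{defi}
The flows $\pa_a=\pa/\pa t^a$ of the extended bigraded Toda hierarchy are
\begin{equation}\label{lax}
\ep\,\pa_aL=[A_a^+,L]=[A_a^-,L].
\end{equation}
\end{defi}

The first commutator contains no power of $\La$ above $N-1$, the second none below $-M$, and both are divisible by $\ep$. So $\pa_a$ is a well defined variation. Since $A^-_{-M,0}=\ep\pa+\ell_-/M$, we have $\pa_{-M,0}=\pa$.

\begin{prop}\label{zs}
For either sign, and all $X\in A_a^\pm+\cC_\pm$ and $Y\in A_b^\pm+\cC_\pm$,
\begin{equation}\label{zc}
\ep\pa_bX-\ep\pa_aY+[X,Y]=0 .
\end{equation}
Consequently the flows commute, and
\begin{equation}\label{sym}
\pa_b\res B_a=\pa_a\res B_b .
\end{equation}
\end{prop}

\begin{proof}
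By Proposition \ref{calc}(ii) and the commutativity of $\cC_\pm$, every $F\in\cC_\pm$ satisfies $\ep\pa_aF=[X,F]$ and $\ep\pa_bF=[Y,F]$. Hence adding $F$ to $X$ or to $Y$ does not change the left side of \eqref{zc}. Call its value $Z^\pm$.

By \eqref{split} we have $A_a^++F_a^+=A_a^--F_a^-$. This operator is bounded in both directions, hence finite in $\La$, and it is an admissible $X$ for both signs. The same holds for $Y$, and so $Z^+=Z^-$. On the other hand, the choice $X=A_a^\pm$, $Y=A_b^\pm$ shows that $Z^+$ contains only negative powers of $\La$ and $Z^-$ only non-negative ones. Thus both vanish.

It follows that $\ep^2[\pa_b,\pa_a]L=[Z^-,L]=0$. Finally $\res[A_a^-,A_b^-]=0$, because neither operator contains a negative power of $\La$. So $\res Z^-=0$ is \eqref{sym}.
\end{proof}

\begin{rem}
The Zakharov--Shabat equations of \cite{Ca} are written with $A_a^+$ when $-M<\alpha\leq0$, and with $A_a^-$ otherwise. In the first case $A_a^+=A_a^--B_a\in A_a^-+\cC_-$. All these equations are therefore instances of \eqref{zc} with the sign $-$.
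\end{rem}

\section{The bi-Hamiltonian structure}

This section establishes the Poisson pencil and then puts the flows in Hamiltonian form.

Write $\langle X,Y\rangle=\tr XY$. A \emph{differential} of a functional $f\in\hA/\pa\hA$ is a difference operator $df$ such that $\de f=\langle df,\de L\rangle$ for every variation. Integration by parts provides a finite one, and two differentials differ only in the powers $\La^k$ with $k\leq-N$ or $k>M$. Given a difference operator $X$, choose $\phi\in\hA$ with $(e^{ND}-1)\phi=\res[L,X]$, and put
\begin{align}
P_1(X)&=[L,X_{<0}]-[L,X]_{\leq0},\label{P1}\\
P_2(X)&=L\big((XL)_{<0}+\phi\big)-\big((LX)_{<0}+e^{ND}\phi\big)L .\label{P2}
\end{align}
The constant left free in $\phi$ cancels.

\begin{prop}\label{poisson}
The formulas $\{f,g\}_i=\langle df,P_i(dg)\rangle$, $i=1,2$, define compatible Poisson brackets.
\end{prop}

\begin{proof}
The change of variable $u_0\mapsto u_0+z$, with $z\in\C$, leaves $\phi$ unchanged and turns $P_2$ into $P_2+zP_1$. So it suffices to treat $P_2$.

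Consider pairs $\theta=(\theta',\theta'')$ of difference operators, multiplied componentwise, and put
\[
\str\theta=\tr\theta'-\tr\theta'',\qquad \theta\cdot W=\theta'W-W\theta''.
\]
For finite pairs the second formula is a Lie algebra action. The trace $\str$ vanishes on each of the three associative algebras
\begin{align*}
\fd_+&=\{\theta\ \text{without negative powers of }\La:\ \res\theta'=\res\theta''\},\\
\fd_-&=\{\theta\ \text{without positive powers of }\La:\ \res\theta'=e^{ND}\res\theta''\},\\
\fd_L&=\{(LX,XL):\ X\text{ finite}\}.
\end{align*}
To an operator $X$ we attach $\xi=(LX,XL)$. By the choice of $\phi$ it splits as $\xi=\xi_++\xi_-$ with $\xi_\pm\in\fd_\pm$, where $\xi_-=\big((LX)_{<0}+e^{ND}\phi,\,(XL)_{<0}+\phi\big)$. Since $\xi\cdot L=0$,
\[
P_2(X)=-\xi_-\cdot L=\xi_+\cdot L=\hat\xi\cdot L,\qquad \hat\xi=\tfrac12(\xi_+-\xi_-).
\]
The first two expressions show that $P_2(X)$ contains only the powers $\La^{-M},\dots,\La^{N-1}$. If $X$ contains only powers $\leq-N$, then $\xi\in\fd_-$, and if it contains only powers $>M$, then $\xi\in\fd_+$. In both cases $P_2(X)=0$. The bracket is thus well defined, and each functional $f$ determines a variation $\de_f$ by $\de_fL=P_2(df)$.

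Let $f,g,h$ have finite differentials $X,Y,Z$, with pairs $\xi,\eta,\zeta$. As $\str(\xi\theta)=\langle X,\theta\cdot L\rangle$, we have
\[
\{f,g\}_2=\str(\xi\hat\eta)=\tfrac12\str(\xi_-\eta_+-\xi_+\eta_-),
\]
which is skew-symmetric. Variations preserve $\fd_\pm$, so
\[
\de\{f,g\}_2=\str(\de\xi\,\hat\eta)-\str(\de\eta\,\hat\xi),\qquad
\str(\de\xi\,\hat\eta)=\langle\de X,\hat\eta\cdot L\rangle+\langle X,\hat\eta\cdot\de L\rangle .
\]
Take $\de=\de_h$, sum cyclically and collect the terms containing $X$:
\[
\sum_{\rm cyc}\{\{f,g\}_2,h\}_2=\sum_{\rm cyc}\Big(\langle\de_hX,\de_gL\rangle-\langle\de_gX,\de_hL\rangle+\str\big(\xi[\hat\eta,\hat\zeta]\big)\Big).
\]
The first two terms add up to $[\de_h,\de_g]f-\langle X,[\de_h,\de_g]L\rangle=0$. The cyclic sum of the third is
\[
\frac14\sum_{i,j,k=\pm1}(ij+jk+ki)\,\str\big(\xi_i[\eta_j,\zeta_k]\big).
\]
When $i=j=k$ the trace vanishes, its argument being in $\fd_\pm$. In all other cases $ij+jk+ki=-1$. The sum is therefore $-\frac14\str(\xi[\eta,\zeta])$, which is zero because $\xi,\eta,\zeta\in\fd_L$.
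\end{proof}

\begin{rem}
These are the brackets of \cite{Ca}. There $P_1(X)$ appears as $[X_{\geq0},L]_{\leq0}-[X_{<0},L]_{>0}$, and $2P_2(X)$ as
\[
[L,(LX+XL)_{<0}]-L[L,X]_{\leq0}-[L,X]_{\leq0}L+[L,(e^{ND}+1)\phi].
\]
Collecting the terms with $L$ on the left and those with $L$ on the right gives \eqref{P2}. Put $u_N=1$, and $u_k=0$ for $k>N$ or $k<-M$. Then for all $n,m\in\Z$ the coefficient of $\La^n$ in $P_2(\La^{-m}f)$ is
\begin{multline}\label{coord}
\sum_{l<m}\Big(u_{n+m-l}\,e^{(n-l)D}(u_lf)-u_l\,e^{(l-m)D}(u_{n+m-l}f)\Big)\\
+u_n\,\frac{(e^{nD}-e^{ND})(1-e^{-mD})}{e^{ND}-1}(u_mf).
\end{multline}
\end{rem}

The Hamiltonians and their densities are
\[
H_{\alpha,p}=\int h_{\alpha,p}\,dx,\qquad h_{\alpha,p}=\res B_{\alpha,p+1},\qquad p\geq-1 .
\]

\begin{thm}\label{thmham}
We have $dH_{\alpha,p}=B_{\alpha,p}$, and
\begin{align}
\ep\,\pa_{\alpha,p}u_k&=\{u_k,H_{\alpha,p}\}_1&&(p\geq0),\label{ham}\\
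\{\,\cdot\,,H_{\alpha,p}\}_2&=(p+2+\mu_\alpha)\{\,\cdot\,,H_{\alpha,p+1}\}_1+\rho_\alpha\{\,\cdot\,,H_{0,p}\}_1&&(p\geq-1).\label{lenard}
\end{align}
All the $H_{\alpha,p}$ are in involution for both brackets.
\end{thm}

\begin{proof}
For $\alpha\neq-M$ the differential is given by the first formula of Proposition \ref{calc}(iii). The second formula, together with $[\log L,L]=0$, gives
\[
d\tr(2L^{p+1}\log L)=2(p+1)L^p\log L+\tfrac1NL_+^p+\tfrac1ML_-^p ,
\]
where the first term on the right is absent for $p=-1$. Since $c_0=0$, and $c_{p+1}=c_p+\frac1{p+1}$ for $p\geq0$, this settles $\alpha=-M$.

If $[L,X]=0$ we may take $\phi=0$, and then $P_1(X)=[L,X_{<0}]$ and $P_2(X)=P_1(LX)$. So \eqref{ham} is \eqref{lax}, and \eqref{lenard} follows from \eqref{rec}.

Each $B_{\beta,-1}$ is a linear combination of powers $X=L^r_\pm$ with $r\leq0$. For such a power $X_{<0}$ is either $X$ or $0$, and so $P_1(X)=0$. Thus $H_{\beta,-1}$ is a Casimir of the first bracket. Now integrate \eqref{sym} with $a=(\alpha,p+1)$ and $b=(\beta,q)$, where $p\geq-1$ and $q\geq0$. By \eqref{ham},
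\[
\{H_{\alpha,p},H_{\beta,q}\}_1=\{H_{\beta,q-1},H_{\alpha,p+1}\}_1=-\{H_{\alpha,p+1},H_{\beta,q-1}\}_1 .
\]
After $q+1$ such steps we reach the Casimir, so the first bracket vanishes. The second then vanishes by \eqref{lenard}.
\end{proof}

\section{Tau symmetry and tau function}

The tau symmetry has already appeared as \eqref{sym}, and it remains to integrate it.

For $a=(\alpha,p)$ put $|a|=p+1+\mu_\alpha$. This number is positive unless $a$ is the index $o=(-M,0)$ of the flow $\pa$, for which it is zero. The operator $B_a$ has degree $|a|$, and $\pa_a$ raises degrees by $|a|$. Since the Hamiltonians are in involution, $\pa_b\res B_a\in\pa\hA$. Hence there is an element $\Omega_{ab}\in\hA$ of degree $|a|+|b|$ with
\begin{equation}\label{Om}
(e^D-1)\,\Omega_{ab}=\ep\,\pa_b\res B_a .
\end{equation}
Constants have degree zero, so $\Omega_{ab}$ is unique unless $a=b=o$. In particular
\begin{equation}\label{Omo}
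\Omega_{ao}=\frac{D}{e^D-1}\res B_a
\end{equation}
for $a\neq o$. We use the same formula to fix $\Omega_{oo}$, which is the normalization of \cite{Ca}.

A solution of the hierarchy is understood as a formal power series in $\ep$ and the times $t^a$, $a\neq o$, with coefficients smooth in $x$. The time $t^o$ is identified with $x$.

\begin{thm}\label{thmtau}
For all $\alpha,\beta$ and all $p,q\geq0$,
\[
\frac{\pa h_{\alpha,p-1}}{\pa t^{\beta,q}}=\frac{\pa h_{\beta,q-1}}{\pa t^{\alpha,p}} .
\]
Every solution admits a function $\tau$ such that
\[
\Omega_{ab}=\ep^2\,\pa_a\pa_b\log\tau,\qquad
h_{\alpha,p-1}=\ep\,(e^D-1)\,\pa_{\alpha,p}\log\tau .
\]
\end{thm}

\begin{proof}
The first identity is \eqref{sym}, and it implies $\Omega_{ab}=\Omega_{ba}$. As the flows commute, \eqref{Om} shows that $\pa_c\Omega_{ab}-\pa_b\Omega_{ac}$ is a constant. For $b\neq c$ its degree is positive, so it is zero. On a solution the Poincar\'e lemma now gives functions $f_a$ with $\Omega_{ab}=\pa_bf_a$. By the symmetry of $\Omega$, a second application gives $f_a=\ep^2\pa_a\log\tau$. For the last formula take $b=o$ and apply $(e^D-1)/D$ to \eqref{Omo}.
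\end{proof}

\section{The dispersionless metrics and the Frobenius manifold}

We conclude by identifying the limit $\ep\to0$ of the Poisson pencil.

Let $M_{N,M}$ be the space of Laurent polynomials $\la(z)=z^N+u_{N-1}z^{N-1}+\dots+u_{-M}z^{-M}$ with $u_{-M}\neq0$. Dubrovin and Zhang \cite{DZ} proved the following, which we state in the normalization of \cite{Ca}. The space $M_{N,M}$ is a Frobenius manifold, isomorphic to the one they define on the orbit space of the extended affine Weyl group $\tilde W^{(N)}(A_{N+M-1})$. Its flat metric and its intersection form are
\begin{equation}\label{resforms}
(-1)^N\sum\res\frac{\pa_1\la\;\pa_2\la}{z^2\la'}\,dz,\qquad
\sum\res\frac{\pa_1\la\;\pa_2\la}{z^2\la\la'}\,dz ,
\end{equation}
where $\pa_1,\pa_2$ are tangent vectors and the sums run over the zeros of $\la'$ in $\C^*$. Its unit and Euler vector fields are $e=(-1)^N\pa/\pa u_0$ and $E=\sum_k(1-k/N)u_k\,\pa/\pa u_k$.

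As in \cite{Ca}, we multiply the first bracket by $(-1)^N$. The contravariant metric $g_2^{nm}$ of the second dispersionless bracket is the coefficient of $\ep f_x$ in \eqref{coord}. Thus
\begin{equation}\label{g}
g_2^{nm}=\sum_{l<m}(n+m-2l)\,u_lu_{n+m-l}+\frac{m(n-N)}{N}u_nu_m,\qquad
g_1^{nm}=(-1)^N\frac{\pa g_2^{nm}}{\pa u_0}.
\end{equation}

\begin{prop}
The metrics $g_1$ and $g_2$ are inverse to the two forms \eqref{resforms}, and the gradients of $\frac1M\log u_{-M}$ with respect to them are $e$ and $E$. In other words, the dispersionless pencil is the quasihomogeneous flat pencil, in the sense of \cite{Du}, of the Frobenius manifold of $\tilde W^{(N)}(A_{N+M-1})$.
\end{prop}

\begin{proof}
The gradients are read off from $g_2^{n,-M}=M(1-n/N)u_nu_{-M}$. By the proof of Proposition \ref{poisson}, the expression for $g_2^{nm}$ in \eqref{g} vanishes unless $-M\leq n,m<N$. So we may sum it over all $n,m\in\Z$. For $|w|<|z|$ the sum over $m-l\geq1$ is a geometric series, and we obtain
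\[
\sum_{n,m}g_2^{nm}z^nw^m=\frac{zw}N\la'(z)\la'(w)+\frac{zw}{w-z}\big(\la(z)\la'(w)-\la(w)\la'(z)\big).
\]
A generic $\la$ has $N+M$ simple critical points $z_i\in\C^*$, with nonzero critical values $\la_i$. We have $d\la_i=\sum_kz_i^k\,du_k$, so the $\la_i$ are local coordinates by the Vandermonde determinant. Evaluate the last display and its $u_0$-derivative at $(z,w)=(z_i,z_j)$. Both metrics turn out to be diagonal, with
\[
g_1(d\la_i,d\la_i)=(-1)^Nz_i^2\la''(z_i),\qquad g_2(d\la_i,d\la_i)=\la_iz_i^2\la''(z_i).
\]
The forms \eqref{resforms} are sums of residues at simple poles, equal to
\[
(-1)^N\sum_i\frac{d\la_i^2}{z_i^2\la''(z_i)}\qquad\text{and}\qquad\sum_i\frac{d\la_i^2}{\la_iz_i^2\la''(z_i)} .
\]
This proves the claim on a dense open set, and by continuity wherever the forms are defined.
\end{proof}

\end{document}
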